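\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\def\DB{\mathrm{D^{b}}}
\def\DS{\mathrm{D^{gr}_{sg}}}
\def\OO{\mathcal{O}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\def\cS{\mathcal{S}}
\def\PP{\mathbb{P}}
\def\RHom{\mathrm{RHom}}

\title{\sc Fano orbifold hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the derived category of a transverse complete intersection of arbitrary divisors in an arbitrary Fano manifold embeds in the derived category of an orbifold with ample anticanonical bundle. The dimension of the orbifold does not depend on the degrees of the divisors, and its coarse space can be taken to be a Fano variety with quotient singularities. This settles the orbifold form of Bondal's Fano visitor problem for these varieties. We also realize their derived categories inside the graded singularity categories of isolated Gorenstein canonical singularities.
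\end{abstract}

\section{Introduction}

We work over $\mathbb{C}$. A smooth projective variety $X$ is a \emph{Fano visitor} if there is a fully faithful exact functor $\DB(X)\to\DB(Y)$ for some Fano manifold $Y$, which is then called a \emph{host} of $X$. The following question was raised by Bondal in 2011 (see \cite{BBF}):

\begin{quest}\label{bondal}
Is every smooth projective variety a Fano visitor?
\end{quest}

Hosts for curves were found in \cite{BO,FK,Nar}, and hosts for some degeneracy loci in \cite{BBF,Tufo}. Kiem, Kim, Lee and Lee proved that all smooth complete intersections in projective space are Fano visitors \cite{KKLL}. Kiem and Lee extended the method to other ambient spaces, and constructed orbifold hosts for quasi-smooth weighted complete intersections \cite{KL}.

These results on complete intersections rest on the Cayley trick. When the equations have large degree, the host is made Fano by presenting the ambient space as a linear section of a much bigger one. An arbitrary Fano manifold has no such extensions.

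\bigskip

In \cite{KL}, an orbifold host is only required to have a Fano coarse space. This allows root stacks along divisors of large degree, whose canonical bundle is ample. We keep the positivity on the stack itself, and call an orbifold \emph{Fano} when its own anticanonical bundle is ample. Question \ref{bondal} then becomes:

\begin{quest}\label{orbi}
Does the derived category of every smooth projective variety embed in the derived category of a Fano orbifold?
\end{quest}

Our main result answers this question for transverse complete intersections. Nothing is assumed on the index of the ambient Fano variety, nor on the degrees or the positivity of the divisors (see Theorem \ref{host} for a more precise statement).

\begin{theo}\label{main}
Let $X$ be a smooth projective variety of dimension $n$. Assume that $X$ is of one of the following kinds:
\begin{enumerate}
\item a connected component of $D_1\cap\dots\cap D_c$, where $D_1,\dots,D_c$ are transverse divisors on a Fano manifold, or on a Fano orbifold,
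\item a connected component of $D_1\cap\dots\cap D_c$, where $D_1,\dots,D_c,B_1,\dots,B_l$ are transverse divisors on a smooth projective variety $Z$, and $-(K_Z+\sum(1-\frac1{b_j})B_j)$ is ample for some integers $b_j\geq 1$,
\item a cyclic cover of a Fano manifold, totally ramified along a smooth divisor,
\item the zero locus of a transverse section of $V\otimes L$ on a smooth projective variety, where $V$ is a vector bundle of rank $c\geq2$ such that the bundle of lines in $V^\vee$ is a Fano manifold, and $L$ is any line bundle.
\end{enumerate}
Then $\DB(X)$ embeds fully faithfully in the derived category of a Fano orbifold of dimension $n+2c$, where $c=1$ in the third case.
\end{theo}

At the cost of $c$ more dimensions, we get hosts which are Fano in both senses:

\begin{cor}\label{klt}
Let $X$ be an $n$-dimensional connected component of the intersection of $c$ transverse divisors on a Fano manifold. There is a Fano variety $Y$ of dimension $n+3c$, with abelian quotient singularities, such that $\DB(X)$ embeds fully faithfully in the derived category of the canonical stack of $Y$.
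\end{cor}

The stabilizers can also be chosen so that the anticanonical cone over the host is smooth away from its vertex. This gives a statement in which no stack appears:

\begin{theo}\label{sing}
Let $X$ be as in Corollary \ref{klt}. There is a connected graded Gorenstein ring $\mathsf{R}$ of dimension $n+2c+1$, with an isolated canonical singularity, such that $\DB(X)$ embeds fully faithfully in the graded singularity category $\DS(\mathsf{R})$.
\end{theo}

These results fall short of Question \ref{bondal}, since our hosts are not manifolds. They also leave Question \ref{orbi} open for arbitrary varieties.

\section{Definition and construction of the hosts}

By an \emph{orbifold} we mean a smooth, connected, proper Deligne--Mumford stack with projective coarse space and trivial generic stabilizer. Some power of any line bundle descends to the coarse space, and we use this to define ampleness and nefness. Line bundles are written additively, and pull-backs are often omitted from the notation.

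\begin{defi}
An orbifold $\Y$ is \textbf{Fano} if $-K_\Y$ is ample. It is \textbf{well formed} if its points with non-trivial stabilizer form a subset of codimension at least $2$. Effective Cartier divisors $D_1,\dots,D_c$ on $\Y$ are \textbf{transverse} if, at every point of an \'etale chart, the local equations of those $D_i$ which pass through the point have linearly independent differentials.
\end{defi}

A well formed orbifold is isomorphic to its coarse space in codimension one, and is the canonical stack of that space. So the coarse space of a well formed Fano orbifold is a Fano variety with quotient singularities.

\begin{exem}\label{ex}
\begin{enumerate}
\item Let $B_1,\dots,B_l$ be transverse divisors on a smooth projective variety $Z$. Let $\rho:\Z\to Z$ be the stack obtained by extracting a $b_j$-th root of each $B_j$ \cite{Cad}. It is an orbifold, and
\[
K_\Z=\rho^*\Big(K_Z+\sum_j\big(1-\tfrac1{b_j}\big)B_j\Big).
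\]

\item Let $Z$ be any smooth projective toric variety, with boundary divisors $B_j$. Choose an ample divisor $\sum a_jB_j$ with positive integer coefficients, and a common multiple $M$ of the $a_j$. For $b_j=M/a_j$ we get $-K_\Z=\frac1M\sum a_jB_j$, so that $\Z$ is Fano.

\item Let $Z=\PP(L_1\oplus\dots\oplus L_l)$, with $l\geq 2$, be any split projective bundle over a Fano manifold $Z_0$, and let the $B_j$ be its coordinate hyperplanes. We have $-K_Z=-K_{Z_0}+\sum B_j$, and $\sum B_j$ is ample over $Z_0$. If all $b_j$ are equal to $b$, then $-K_\Z=-K_{Z_0}+\frac1b\sum B_j$, which is ample for $b\gg0$.
\end{enumerate}
\end{exem}

The construction is easiest to describe for one smooth divisor $D$ on a Fano manifold $Z$. The blow-up of $Z\times\PP^1$ along $D\times\{0\}$ contains $\DB(D)$ in its derived category \cite{Orl92}, but it is far from being Fano when $D$ is large. Now extract an $m$-th root of the strict transform of $Z\times\{0\}$. The coefficient of the exceptional divisor in the anticanonical class changes from $-1$ to $-1/m$, and this loss of positivity is harmless when $m$ is large.

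Blowing up inside a boundary divisor of coefficient close to $1$ is a known way of producing asymptotically log Fano pairs \cite{CR}. The same blow-up, with its equation $ue=f$, underlies the geometry of cluster varieties \cite{GHK}. We use a weighted version of it, for several divisors at once.

\begin{theo}\label{host}
Let $\Z$ be a Fano orbifold, let $D_1,\dots,D_c$ be transverse divisors on $\Z$, and put $\X=D_1\cap\dots\cap D_c$. Choose a rational number $a>0$ such that $-aK_\Z-D_i$ is nef for all $i$. Let $k,m_1,\dots,m_c$ be positive integers with
\[
\varepsilon:=ka\sum_{i=1}^c\frac1{m_i}<1.
\]
Then there is an orbifold $\Y$ of dimension $\dim\Z+kc$ with the following properties:
\begin{enumerate}
\item if $\Z$ is well formed and $k\geq2$, then $\Y$ is well formed,
\item $\Y$ is Fano,
\item there is a fully faithful exact functor $\Phi:\DB(\X)\to\DB(\Y)$.
\end{enumerate}
\end{theo}

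\begin{proof}
We first construct $\Y$. Write $L_i=\OO(D_i)$, and let $f_i\in H^0(L_i)$ be an equation of $D_i$. On the total space of the vector bundle
\[
\bigoplus_{i=1}^c\big(\OO^{\oplus k}\oplus\OO\oplus\OO\oplus L_i\big)
\]
over $\Z$, denote the fibre coordinates of the $i$-th block by $s_i=(s_{i1},\dots,s_{ik})$, $y_i$, $e_i$, $u_i$. The torus $T=(\mathbb{G}_m^2)^c$ acts block by block:
\[
(\lambda_i,\mu_i)\cdot(s_i,y_i,e_i,u_i)=(\lambda_is_i,\ \lambda_i^{m_i}\mu_iy_i,\ \mu_ie_i,\ \mu_i^{-1}u_i).
\]
Let $U$ be the open substack where, for each $i$, at least one of the following holds:
\begin{equation}\label{stab}
\text{(a) } s_i\neq0,\ e_i\neq0,\qquad \text{(b) } s_i\neq0,\ y_i\neq0,\qquad \text{(c) } y_i\neq0,\ u_i\neq0.
\end{equation}
Let $W\subset U$ be defined by the $T$-invariant equations
\begin{equation}\label{eq}
u_ie_i=f_i,\qquad i=1,\dots,c.
\end{equation}
We put $\Y=[W/T]$, with projection $p:\Y\to\Z$.

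The stack $W$ is smooth of codimension $c$ in $U$. Indeed, suppose that $\sum t_i\,d(u_ie_i-f_i)=0$ at a point of $W$. The coefficients of $du_i$ and $de_i$ show that $t_i=0$ unless $u_i=e_i=0$. For the remaining indices $f_i$ vanishes at the point, and the relation reads $\sum t_i\,df_i=0$. By transversality, all $t_i$ are zero. Hence $\Y$ is smooth, of pure dimension
\[
\dim\Z+c(k+3)-c-2c=\dim \Z+kc.
\]

Next, $\Y$ is a relative GIT quotient. In one block, dropping the index, the weights of $e,y,s,u$ are
\[
(0,1),\qquad(m,1),\qquad(1,0),\qquad(0,-1).
\]
Consider the character $\theta=(m+k,1)$. It lies on none of these four rays. It lies in the cone spanned by two of the weights exactly for the pairs $\{e,s\}$, $\{y,s\}$ and $\{y,u\}$. So \eqref{stab} describes the semistable locus for $(\theta_1,\dots,\theta_c)$, and every semistable point is stable.

An invariant monomial involves no $s_{ij}$ and no $y_i$, so it is a monomial in the $u_ie_i$. By \eqref{eq}, it is a function on $\Z$. Geometric invariant theory, applied over affine \'etale charts of $\Z$, now shows that $\Y$ is a Deligne--Mumford stack, that $p$ is proper, and that the line bundle attached to $(\theta_1,\dots,\theta_c)$ is relatively ample. In particular, the coarse space of $\Y$ is projective.

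Over the complement of $\bigcup D_i$, we may normalize $e_i=1$ and $u_i=f_i$. There $p$ is the trivial fibration with fibre $\prod_i\PP(1^k,m_i)$, a product of weighted projective stacks. All fibres of $p$ have dimension $kc$, so this open part is dense. Therefore $\Y$ is connected with trivial generic stabilizer, and is an orbifold.

\bigskip

1. In cases (a) and (b) of \eqref{stab}, the two weights involved form a basis of $\mathbb{Z}^2$. So the $i$-th factor of $T$ acts freely where $s_i\neq0$. Where $s_i=0$ we are in case (c), and the stabilizer in that factor is
\begin{equation}\label{iso}
\{(\lambda_i,1)\ :\ \lambda_i^{m_i}=1\}.
\end{equation}
In case (c) we can solve \eqref{eq} for $e_i$, so the locus $s_i=0$ has codimension $k$. Any other point of $\Y$ with non-trivial stabilizer lies over such a point of $\Z$. As $p$ is equidimensional, the first assertion follows.

\bigskip

2. Let $R_i$ and $E_i$ be the line bundles on $\Y$ attached to the characters $\lambda_i$ and $\mu_i$, and put $F_i=m_iR_i+E_i$. Then $s_{ij}$, $y_i$, $e_i$, $u_i$ are sections of $R_i$, $F_i$, $E_i$, $L_i-E_i$ respectively. The $i$-th equation in \eqref{eq} is a section of $L_i$. With $A=-p^*K_\Z$, adjunction gives
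\begin{equation}\label{can}
-K_\Y=A+\sum_i\big(kR_i+F_i+E_i+(L_i-E_i)-L_i\big)=A+\sum_i(F_i+kR_i).
\end{equation}
The last sum is the line bundle attached to $(\theta_1,\dots,\theta_c)$, so it is $p$-ample.

The line bundle $F_i$ is nef, because its sections $y_i$ and $e_is_{ij}^{m_i}$, for $1\leq j\leq k$, have no common zero by \eqref{stab}.

We claim that $m_iR_i+aA$ is nef too. Every curve in the coarse space is the image of a smooth connected projective curve $C$ mapping to $\Y$, so it is enough to compute degrees on such a $C$. If some $s_{ij}$ is not identically zero on $C$, then $R_i\cdot C\geq0$, and we are done since $A$ is nef. Otherwise case (c) holds along the whole of $C$. Then $y_iu_i$ is a nowhere vanishing section of $m_iR_i+L_i$ on $C$, and
\[
(m_iR_i+aA)\cdot C=(aA-L_i)\cdot C\geq0
\]
by the choice of $a$. This proves the claim.

It follows that the class
\[
N=\sum_i\Big(F_i+\frac{k}{m_i}(m_iR_i+aA)\Big)=\sum_i(F_i+kR_i)+\varepsilon A
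\]
is both nef and $p$-ample. Since $-K_\Z$ is ample, $N+tA$ is ample for some integer $t\geq1$. By \eqref{can},
\[
-K_\Y=N+(1-\varepsilon)A=\frac{1-\varepsilon}{t}\,(N+tA)+\Big(1-\frac{1-\varepsilon}{t}\Big)N.
\]
This is the sum of an ample class and a nef class, hence it is ample.

\bigskip

3. Let $j:\cS\hookrightarrow\Y$ be the zero locus of $e_1,\dots,e_c$. On $\cS$, the equations \eqref{eq} become $f_i=0$, so $p$ induces a morphism $\pi:\cS\to\X$. The conditions \eqref{stab} become $y_i\neq0$ and $(s_i,u_i)\neq0$. Normalizing $y_i=1$ leaves the subtorus $\mu_i=\lambda_i^{-m_i}$, which acts on $(s_i,u_i)$ with weights $(1^k,m_i)$.

Thus $\pi$ is a locally trivial fibration with fibre $\prod_i\PP(1^k,m_i)$. The line bundles $R_i$ and $E_i$ restrict to $\OO(1)$ and $\OO(-m_i)$ on the $i$-th factor. Moreover $\cS$ has codimension $c$ in $\Y$, so $e_1,\dots,e_c$ is a regular sequence along $\cS$.

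On the stack $\PP(1^k,m)$, the structure sheaf has cohomology $\mathbb{C}$ in degree $0$, and $\OO(-d)$ is acyclic for $0<d<k+m$. As $k\geq1$, this range contains $d=1$ and $d=m$. For $I\subset\{1,\dots,c\}$, write $E_I=\sum_{i\in I}E_i$. The K\"unneth formula gives
\begin{equation}\label{van}
\mathrm{R}\pi_*\OO_\cS=\OO_\X,\qquad \mathrm{R}\pi_*\OO_\cS(E_I)=0\ \text{ for } I\neq\emptyset,\qquad \mathrm{R}\pi_*\OO_\cS(-R_1)=0.
\end{equation}

We put $\Phi=j_*\pi^*$. For the inclusion $\iota$ of an effective Cartier divisor $E$, there is an exact triangle
\[
\RHom(G,G')\longrightarrow\RHom(\iota_*G,\iota_*G')\longrightarrow\RHom(G,G'(E))[-1].
\]
Near $\cS$, the map $j$ is a composition of $c$ such inclusions. So for $G,G'\in\DB(\cS)$, the cone of
\[
\RHom_\cS(G,G')\longrightarrow\RHom_\Y(j_*G,j_*G')
\]
is an iterated extension of the complexes $\RHom_\cS(G,G'(E_I))[-|I|]$ with $I\neq\emptyset$.

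Now take $G=\pi^*P$ and $G'=\pi^*Q$, with $P,Q\in\DB(\X)$. By adjunction and the projection formula,
\[
\RHom_\cS\big(\pi^*P,\pi^*Q(E_I)\big)=\RHom_\X\big(P,Q\otimes\mathrm{R}\pi_*\OO_\cS(E_I)\big).
\]
By \eqref{van}, this is $\RHom_\X(P,Q)$ for $I=\emptyset$ and is zero otherwise. Hence $\Phi$ is fully faithful.
\end{proof}

The inequality $\varepsilon<1$ holds as soon as the $m_i$ are large. So Theorem \ref{host} applies to every transverse family of divisors and to every $k$.

\begin{proof}[Proof of Theorem \ref{main}]
We use Theorem \ref{host} with $k=1$ throughout.

\medskip

1. The category $\DB(X)$ is a direct summand of $\DB(\X)$, and the host has dimension $(n+c)+c$.

\medskip

2. Let $\Z$ be the root stack of Example \ref{ex}(1). It is Fano by hypothesis. Near any point of $Z$, the equations of the $D_i$ and $B_j$ through that point are part of a coordinate system, and a chart of $\Z$ is obtained by extracting roots of the latter. So the pull-backs of the $D_i$ to $\Z$ are transverse.

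One component of their intersection is the root stack $\rho:\X'\to X$ along the divisors $B_j|_X$. Since $\mathrm{R}\rho_*\OO_{\X'}=\OO_X$, the functor $\rho^*$ is fully faithful. We compose it with $\Phi$.

\medskip

3. Let $Z_0$ be the base of the cover. The cover is given by an equation $w^r=f$, where $f$ is a section of $L^{\otimes r}$ with smooth zero divisor. Thus $X$ is a smooth divisor in the total space of $L$, and hence in its completion $Z=\PP(\OO\oplus L)$.

It misses the section at infinity. It meets the zero section $w=0$ transversally, because $dw$ and $df$ are independent along $w=f=0$. By Example \ref{ex}(3), we are in the second case with $c=1$.

\medskip

4. Let $\sigma$ be the section and let $Z$ be the bundle of lines in $V^\vee$. It is a Fano manifold of dimension $n+2c-1$. Consider the divisor
\[
H=\{(z,[\phi])\ :\ \phi(\sigma(z))=0\}\subset Z.
\]
Where $\sigma(z)\neq0$, it is smooth because its equation is a non-zero linear form in $\phi$. Where $\sigma(z)=0$, it is smooth because $\phi\circ d\sigma\neq0$.

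By the Cayley trick \cite[Proposition 2.10]{Orl06}, pulling back to $Z|_X$ and pushing forward to $H$ is a fully faithful functor $\DB(X)\to\DB(H)$. We conclude by applying the first case to $H\subset Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{klt}]
Apply Theorem \ref{host} with $k=2$. The orbifold $\Y$ is well formed and Fano, of dimension $n+3c$. Its stabilizers are products of the groups \eqref{iso}. We take for $Y$ its coarse space.
\end{proof}

The dimension bound of Theorem \ref{main} cannot be achieved with manifolds. Fix a Fano manifold $Z$ of dimension at least $2$ and a very ample divisor $H$, and let $X_d\in|dH|$ be smooth. The sum of the Betti numbers of $X_d$ tends to infinity with $d$. By additivity of Hochschild homology, the same holds for any smooth hosts of the $X_d$. Fano manifolds of a given dimension form a bounded family \cite{KMM}, so the dimension of such hosts must tend to infinity. On the other hand, every $X_d$ has a Fano orbifold host of dimension $\dim Z+1$.

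\section{Connection with canonical singularities}

Let $\mathsf{R}=\bigoplus_{d\geq0}\mathsf{R}_d$ be a finitely generated commutative Gorenstein graded algebra with $\mathsf{R}_0=\mathbb{C}$. Its graded singularity category $\DS(\mathsf{R})$ is the quotient of the bounded derived category of finitely generated graded modules by the perfect complexes. We use the following case of a theorem of Orlov \cite{Orl09}:

\begin{theo}[Orlov]\label{orlov}
Assume that $\omega_{\mathsf{R}}\simeq\mathsf{R}(-1)$, and let $\Y=[(\operatorname{Spec}\mathsf{R}\setminus\{0\})/\mathbb{G}_m]$. Then $\OO_\Y$ is exceptional, and $\DS(\mathsf{R})$ is equivalent to its orthogonal in $\DB(\Y)$.
\end{theo}

When $\Y$ is smooth, the left and right orthogonals of $\OO_\Y$ are equivalent by mutation, so either may be used.

\begin{proof}[Proof of Theorem \ref{sing}]
Apply Theorem \ref{host} to the ambient Fano manifold, with $k=1$ and with large, pairwise coprime integers $m_i$. The orbifold $\Y$ has dimension $\nu=n+2c$. We put
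\[
\mathsf{R}=\bigoplus_{d\geq0}H^0(\Y,-dK_\Y).
\]
This is a finitely generated normal domain of dimension $\nu+1$, and $\operatorname{Proj}\mathsf{R}$ is the coarse space of $\Y$. Let $\kappa:\Y\to\operatorname{Proj}\mathsf{R}$ be the natural map.

\medskip

We first show that the singularity is isolated. By \eqref{iso}, the stabilizer of a point of $\Y$ is the product of the groups $\{\lambda_i^{m_i}=1\}$ over the indices with $s_i=0$. By \eqref{can}, it acts on the fibre of $-K_\Y$ through the character $\prod\lambda_i$. This character is faithful, because the $m_i$ are pairwise coprime.

The $\mathbb{G}_m$-torsor over $\Y$ attached to $K_\Y$ is therefore smooth with trivial stabilizers. So it coincides with its coarse space, which is the relative spectrum of $\bigoplus_{d\in\mathbb{Z}}\kappa_*\OO(-dK_\Y)$. As $-K_\Y$ is ample, $\kappa_*\OO(-dK_\Y)$ is the sheaf attached to the graded module $\mathsf{R}(d)$. Hence the torsor is $\operatorname{Spec}\mathsf{R}\setminus\{0\}$. This scheme is thus smooth, and its quotient stack by $\mathbb{G}_m$ is $\Y$.

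\medskip

We now show that $\mathsf{R}$ is Gorenstein and canonical. Kodaira vanishing for orbifolds \cite{MO} gives $H^q(\Y,-dK_\Y)=0$ for $q>0$ and $d\geq0$. By Serre duality, these groups vanish for $0<q<\nu$ and all $d\in\mathbb{Z}$. For $q\geq1$, the local cohomology at the vertex is
\[
H^{q+1}_{\mathfrak m}(\mathsf{R})=\bigoplus_{d\in\mathbb{Z}}H^q(\Y,-dK_\Y).
\]
Since $\mathsf{R}$ is normal, it follows that $\mathsf{R}$ is Cohen--Macaulay. Dualizing the top local cohomology gives
\[
\omega_{\mathsf{R}}=\bigoplus_{d}H^0(\Y,K_\Y-dK_\Y)=\mathsf{R}(-1).
\]
So $\mathsf{R}$ is Gorenstein with $a$-invariant $-1$. A normal Cohen--Macaulay graded ring with an isolated singularity and negative $a$-invariant has rational singularities \cite{Fle,Wat}, and rational Gorenstein singularities are canonical.

\medskip

Finally, consider the functor $P\mapsto\Phi(P)(-R_1)$. It is fully faithful on $\DB(X)$ by Theorem \ref{host}. The last equality in \eqref{van} gives
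\[
\RHom_\Y\big(\OO_\Y,\Phi(P)(-R_1)\big)=\mathrm{R}\Gamma\big(X,P\otimes\mathrm{R}\pi_*\OO_\cS(-R_1)\big)=0.
\]
Its image thus lies in $\OO_\Y^\perp$, which is equivalent to $\DS(\mathsf{R})$ by Theorem \ref{orlov}.
\end{proof}

The method uses the complete intersection hypothesis in an essential way. If the divisor $D\subset Z$ is replaced by a smooth subvariety of codimension $c$, the exceptional divisor enters the anticanonical class with coefficient $-(c-1)-\frac1m$. For $c\geq2$ this no longer tends to $0$ as $m$ grows. Question \ref{orbi} for arbitrary varieties therefore needs a further idea.

\end{document}
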